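\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\DeclareMathOperator{\ord}{ord}
\def\O{\mathcal{O}}
\def\pp{\mathbb{P}}
\def\qbar{\overline{\mathbb{Q}}}
\def\mm{\mathfrak{m}}
\def\fp{\mathfrak{p}}

\begin{document}

\title{A short proof of the Levin--Yasufuku theorem\\ on integral points in orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Levin and Yasufuku showed, under the Lang--Vojta conjecture, that if the integral points in some orbit of an endomorphism of $\pp^2$ are Zariski dense, then the endomorphism has a completely invariant curve or finite set. We give an elementary proof of this theorem and of its refined form. The classification of plane curves by the log Kodaira dimension of their complements is replaced by one multiplicity estimate and the chain rule, and no result from holomorphic dynamics is used. The same idea proves the existence of a completely invariant set on $\pp^N$ for every $N$.
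\end{abstract}

\section{Introduction}

This paper concerns orbits $\O_\phi(P)=\{P,\phi(P),\phi^2(P),\ldots\}$ that contain many integral points, where $\phi$ is an endomorphism of projective space over a number field. A set $E$ is \textit{completely invariant} if $\phi^{-1}(E)=E=\phi(E)$. On $\pp^1$, a theorem of Silverman \cite{Sil} shows that an orbit with infinitely many integral points forces $\phi$ to have a nonempty completely invariant finite set. Yasufuku asked for an analogue on $\pp^N$ (see \cite[Question 8]{LY}). Levin and Yasufuku obtained one for $N=2$ under the following conjecture.

\begin{conjecture}[Lang--Vojta]\label{LV}
Integral points are not potentially dense on any variety of log general type over a number field.
\end{conjecture}

\begin{theorem}[{\cite[Theorem 9]{LY}}; cf.\ Theorem \ref{refined}]\label{main}
Let $\phi$ be an endomorphism of $\pp^2$ of degree $d>1$ and $D$ a nonzero effective divisor, both over a number field $k$, and let $S$ be a finite set of places that includes the archimedean ones. Suppose that the orbit of some $P\in\pp^2(k)$ contains a Zariski-dense set of $(D,S)$-integral points. If Conjecture \ref{LV} holds, then $\phi$ has a nonempty, proper, Zariski-closed, completely invariant set.
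\end{theorem}

Our purpose is to give a simpler proof of this theorem and of its refinement \cite[Theorem 42]{LY}, which is restated in full as Theorem \ref{refined}. The separate results of \cite{LY} that classify potential density on open subsets of $\pp^2$ are neither used nor reproved.

The original proof depends on Wakabayashi's theorem \cite{Wak}, which bounds the genus and the number of singular points of an irreducible plane curve whose complement is not of log general type. It also invokes a degeneracy theorem of Vojta \cite{Voj}, the description of completely invariant curves by Forn\ae ss--Sibony \cite{FS} and Cerveau--Lins Neto \cite{CLN}, and the bound of Amerik--Campana \cite{AC} on totally ramified points.

Instead of counting singular points, we look at the worst one. If the complement of $\phi^{-n}(\Gamma)$ is not of log general type, then $(\phi^n)^*\Gamma$ has a point whose multiplicity is at least a third of the degree. Replacing the equation of $\Gamma$ by a partial derivative lowers this multiplicity by at most $3d^n$, whatever the degree of $\Gamma$. For $\Gamma$ reduced of degree at least $12$, it follows that a fixed proportion of the $d^{2n}$ sheets of $\phi^n$ meet at that point. The pigeonhole principle then gives a completely invariant cycle.

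This proof of Theorem \ref{main} uses only Conjecture \ref{LV} and textbook facts about blowups and finite morphisms. The additional assertions of Theorem \ref{refined} require three more short lemmata, which we also prove. One of these assertions is unconditional, and for it alone we need the $S$-unit theorem, as the original proof does. Since nothing is classified along the way, the idea also applies in higher dimensions.

\begin{theorem}\label{higher}
Theorem \ref{main} holds with $\pp^N$ in place of $\pp^2$, for every $N\geq1$.
\end{theorem}

Several ingredients are borrowed. Pulling back integrality along the orbit goes back to Silverman, and both this step and Lemma \ref{chain} are as in \cite{LY}. Lemma \ref{noether} is a form of Noether's classical inequality. Multiplicities of pullbacks were compared with those of the Jacobian by Favre \cite{Fav}. Favre and Jonsson \cite[\S3]{FJ}, building on \cite{FS}, relate orders of vanishing to local degrees and deduce complete invariance from maximal growth of the local degree; the end of our proof of Theorem \ref{key} follows them. Differentiating with a controlled loss of multiplicity is familiar from Diophantine approximation and from \cite{EKL}. That multiplicities of size $d^n$ force a completely invariant set can also be extracted from the pluripotential theory of \cite{FJ} and of Dinh--Sibony \cite{DS} (see also \cite{Par}), which would give a much longer route to Theorems \ref{main} and \ref{higher}. Our contribution is the direct argument.

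On the arithmetic side, Matsuzawa \cite{Mat} bounds the singularities of iterated pullbacks in order to apply Vojta's stronger height conjecture, under a hypothesis on the periodic subvarieties meeting $D$. Huang and Xie \cite{HX} prove unconditional results on runs of consecutive integral points in an orbit, using a local degree count close to ours. We have not found Theorem \ref{higher} in the literature.

Section 2 fixes notation. Section 3 contains the geometric argument, and Section 4 deduces Theorems \ref{main} and \ref{refined} from it. Section 5, which is not needed for the plane, proves Theorem \ref{higher}. Two questions close the paper.

\section{Definitions and Notation}

Geometric statements are made over $\qbar\subset\mathbb{C}$. We write $\phi^*\Delta$ for the pullback of a divisor $\Delta$, and $\phi^{-1}(\Delta)$ for the reduced preimage of its support. For a form $F$, we let $\ord_xF$ be the multiplicity of $(F=0)$ at $x$. Thus $\ord_xF\leq\deg F$ if $F\neq0$.

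Let $\Delta$ be an effective divisor on $\pp^N$. Choose a birational morphism $\pi:X\to\pp^N$ from a smooth projective variety, an isomorphism over $\pp^N\setminus\Delta$, such that $B=\pi^{-1}(\Delta)$ has simple normal crossings. Then $\pp^N\setminus\Delta$ is of \textit{log general type} if $K_X+B$ is big. When $N=2$ we take $\pi$ to be a sequence of point blowups.

An endomorphism $\phi$ of $\pp^N$ of degree $d$ is given by forms $f=(f_0,\ldots,f_N)$ of degree $d$ without a common zero, and $\phi^n$ is given by the iterate $f^n$. The map $\phi$ is finite, flat and surjective. Its ramification divisor $R_\phi$ is defined by the nonzero form $\det(\partial_jf_i)$, of degree $(N+1)(d-1)$. The \textit{local degree} of $\phi$ at $x$ is
\[
e(\phi,x)=\dim\O_x/(\phi^*\mm_{\phi(x)})\O_x .
\]
It is multiplicative under composition, and its sum over any fiber is $d^N$. It equals $1$ off $R_\phi$. At a general point of a component of $R_\phi$ it equals the ramification index, which is one more than the coefficient of that component.

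Let $D=(F=0)$ be defined over a number field $k$. A subset of $\pp^N(k)\setminus D$ is \textit{$(D,S)$-integral} if the sum of local heights
\[
\sum_{v\notin S}\log\frac{|F|_v\max_i|x_i|_v^{\deg F}}{|F(x)|_v}
\]
is bounded on it, where $|F|_v$ is the largest absolute value of a coefficient. Integral points on $\pp^N\setminus D$ are \textit{potentially dense} if such a set is Zariski dense for some $k$ and $S$. The term at $v$ vanishes unless the point reduces into $D$ modulo $v$, in which case it is at least a constant times the logarithm of the norm of $v$. After enlarging $S$, we may therefore take ``integral'' to mean ``not reducing into $D$ modulo any $v\notin S$''. This property survives finite extensions of $k$, and passes to divisors supported in $D$.

\section{Multiplicities of iterated pullbacks}

In this section we obtain a completely invariant cycle from a curve of large degree, none of whose iterated preimages has a complement of log general type. We begin with two estimates.

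\begin{lemma}\label{noether}
Let $\Delta$ be a nonzero effective divisor on $\pp^2$, not necessarily reduced. If $\pp^2\setminus\Delta$ is not of log general type, then $\Delta$ has a point of multiplicity at least $\frac13\deg\Delta$.
\end{lemma}

\begin{proof}
Let $\mu$ be the largest multiplicity of a point of $\Delta$. On $X$, let $H$ be the pullback of a line, $E_j$ the total transforms of the exceptional curves, and $\Delta'$ the strict transform of $\Delta$. Then $K_X\sim-3H+\sum E_j$ and $\Delta'\sim(\deg\Delta)H-\sum\mu_jE_j$. Here $\mu_j\leq\mu$, since multiplicities of strict transforms do not increase under blowing up. The coefficients of $\Delta$ are also at most $\mu$, so
\[
\mu(K_X+B)\ \geq\ \mu K_X+\Delta'\ \sim\ (\deg\Delta-3\mu)H+\sum(\mu-\mu_j)E_j .
\]
The right side would be big if $\deg\Delta>3\mu$.
\end{proof}

\begin{lemma}\label{derivative}
Let $g=(g_0,\ldots,g_N)$ define an endomorphism of $\pp^N$ of degree $q$. For every form $F$, point $x$ and index $i$,
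\[
\ord_x\bigl((\partial_iF)\circ g\bigr)\ \geq\ \ord_x(F\circ g)-(N+1)q .
\]
\end{lemma}

\begin{proof}
Let $J$ be the Jacobian determinant of $g$. By the chain rule and Cramer's rule, $J\cdot((\partial_iF)\circ g)$ lies in the ideal generated by the partial derivatives of $F\circ g$. Its order at $x$ is thus at least $\ord_x(F\circ g)-1$. Finally, $\ord_xJ\leq\deg J=(N+1)(q-1)$.
\end{proof}

\begin{theorem}\label{key}
Let $\phi$ be an endomorphism of $\pp^2$ of degree $d>1$, and let $\Gamma$ be a reduced curve of degree at least $12$. Suppose that none of the surfaces $\pp^2\setminus\phi^{-n}(\Gamma)$, $n\geq0$, is of log general type. Then $\Gamma$ has a singular point $y$ with $\phi^{-m}(y)=\{y\}$ for some $m\geq1$.
\end{theorem}

\begin{proof}
Replacing $\phi$ by $\phi^2$, we may assume $d\geq3$. Let $T$ be the set of points $x$ with $e(\phi,x)=d^2$, that is, of points that are alone in their fiber. Since $\deg R_\phi=3d-3$, all but finitely many points have $e(\phi,x)\leq3d-2<d^2$. Hence $T$ is finite.

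Let $F$ define $\Gamma$. The common zeros of the $\partial_iF$ are the singular points of $\Gamma$, and they are finite in number because $\Gamma$ is reduced. By the Nullstellensatz there is an $s\geq1$ such that, at each singular point $y$, the ideal of $\O_y$ generated by the dehomogenized $\partial_iF$ contains $\mm_y^s$.

Fix $n$. Lemma \ref{noether}, applied to $(\phi^n)^*\Gamma$, gives a point $x$ with $\ord_x(F\circ f^n)\geq4d^n$. By Lemma \ref{derivative},
\[
\ord_x\bigl((\partial_iF)\circ f^n\bigr)\geq d^n\qquad(i=0,1,2).
\]
So $y=\phi^n(x)$ is a singular point of $\Gamma$, and $s\cdot\ord_x(u\circ\phi^n)\geq d^n$ for every $u\in\mm_y$. In other words $(\phi^n)^*\mm_y\subset\mm_x^a$ with $a=\lceil d^n/s\rceil$. As $\dim\O_x/\mm_x^a=a(a+1)/2$, we obtain
\[
\prod_{j=0}^{n-1}\frac{e(\phi,\phi^j(x))}{d^2}=\frac{e(\phi^n,x)}{d^{2n}}\geq\frac1{2s^2}.
\]
A factor on the left is $1$ if $\phi^j(x)\in T$, and at most $1-d^{-2}$ otherwise. The number of $j<n$ with $\phi^j(x)\notin T$ is therefore bounded independently of $n$. For large $n$, some $|T|+1$ consecutive terms of $x,\phi(x),\ldots,\phi^{n-1}(x)$ lie in $T$, and two of them coincide. The orbit has then entered a periodic cycle contained in $T$, and $y$ belongs to this cycle. The only preimage of a point of the cycle is its predecessor, so we may take $m$ to be the period.
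\end{proof}

\section{Integral points in orbits}

We now state the refined form of Theorem \ref{main}.

\begin{theorem}[{\cite[Theorem 42]{LY}}]\label{refined}
Let $\phi,d,D,k,S$ be as in Theorem \ref{main}, and suppose that the orbit of some $P\in\pp^2(k)$ contains a Zariski-dense set of $(D,S)$-integral points. Let $r$ be the supremum over $n$ of the number of irreducible components of $\phi^{-n}(D)$.
\begin{itemize}
\item[(i)] Unconditionally, $r\leq3$.
\item[(ii)] Let $C$ be a component of some $\phi^{-n}(D)$ that has $r$ components. Then every $C_i=\phi^{-i}(C)$ is irreducible. If Conjecture \ref{LV} holds for complements of plane curves, then one of the following is true.
\begin{itemize}
\item[(a)] $C$ is a line, and $\phi^{-m}(C)=C$ for some $m\geq1$.
\item[(b)] Every $C_i$ is rational. There are an $i_0\geq1$ and singular points $P_i$ of $C_i$, for $i\geq i_0$, such that $\deg C_{i+1}=d\deg C_i$ and $\phi^{-1}(P_i)=\{P_{i+1}\}$ for all $i\geq i_0$. The points $P_i$ form a finite set.
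\end{itemize}
\end{itemize}
\end{theorem}

The first two lemmata are the elementary reductions of \cite{LY}. With Theorem \ref{key}, they are all that Theorem \ref{main} needs.

\begin{lemma}\label{pullback}
Suppose that an orbit of an endomorphism $\phi$ of $\pp^N$ over $k$ contains a Zariski-dense set $\Sigma$ of $(D,S)$-integral points. If $\Delta$ is an effective divisor supported in some $\phi^{-n}(D)$, then integral points on $\pp^N\setminus\Delta$ are potentially dense.
\end{lemma}

\begin{proof}
Enlarge $k$ and $S$ so that $\Delta$ is defined over $k$ and $\phi$ has good reduction outside $S$. The points $Q$ of the orbit with $\phi^n(Q)\in\Sigma$ are integral for $(\phi^n)^*D$, because $\phi$ commutes with reduction. They are thus integral for $\Delta$. They are Zariski dense, because their images under $\phi^n$ include all but finitely many points of $\Sigma$.
\end{proof}

\begin{lemma}\label{chain}
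In the notation of Theorem \ref{refined}, suppose that $r<\infty$. Then every $C_i$ is irreducible, and either $\phi^{-m}(C)=C$ for some $m\geq1$, or $\phi^*C_i=C_{i+1}$ for all large $i$.
\end{lemma}

\begin{proof}
Preimages of distinct irreducible curves have no common component, so a reducible $C_i$ would give $\phi^{-(n+i)}(D)$ more than $r$ components. If $C_i=C_{i+m}$ for some $i$ and some $m\geq1$, then applying $\phi^i$ gives $C=C_m$. Otherwise the $C_i$ are distinct, so only finitely many lie in $R_\phi$, and $\phi^*C_i$ is reduced for large $i$.
\end{proof}

The next three lemmata supply the bound $r\leq3$ and the words ``rational'' and ``line'' in Theorem \ref{refined}. They are known, by \cite{Voj}, \cite{Wak} and \cite{FS,CLN} respectively. We include short proofs, which use standard ideas and for which we claim no novelty.

The first follows Vojta's reduction to the \textit{$S$-unit theorem} \cite{Eve,PS}: given $c_1,\ldots,c_l\in k^*$, the equation $c_1w_1+\cdots+c_lw_l=1$ has only finitely many solutions in $S$-units for which no nonempty subsum of the left side vanishes.

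\begin{lemma}\label{four}
If a plane curve has at least four irreducible components, then integral points on its complement are not potentially dense.
\end{lemma}

\begin{proof}
Let $G_0,\ldots,G_3$ be powers of the equations of four components, all of the same degree, and put $u_i=G_i/G_0$ for $i=1,2,3$. Given a set of integral points, enlarge $k$ and $S$ so that the $u_i$ take $S$-unit values on it. Three functions on a surface satisfy a nontrivial polynomial relation $\sum c_\alpha u^\alpha=0$, where we list only the terms with $c_\alpha\neq0$. At an integral point $Q$, choose a minimal vanishing subsum and divide it by one of its terms. The $S$-unit theorem shows that $u^{\alpha-\beta}(Q)$ lies in a fixed finite set, for some exponents $\alpha\neq\beta$ of the relation. Each $u^{\alpha-\beta}$ is nonconstant by unique factorization, so the points $Q$ lie on finitely many curves.
\end{proof}

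\begin{lemma}\label{rational}
If an irreducible plane curve $C$ of degree at least $4$ is not rational, then $\pp^2\setminus C$ is of log general type.
\end{lemma}

\begin{proof}
Write $B=C'+E$, where $C'$ is the strict transform and $E$ is the reduced exceptional divisor. Since $H^1(X,K_X)=0$, a nonzero regular differential on $C'$ lifts to a section of $K_X+C'$. Let $A$ be its divisor. The plane curve $\pi_*A$ has degree $\deg C-3>0$, so $\pi^*\pi_*A$ is big. Its support lies in that of the effective divisor $A+E\sim K_X+B$, which is therefore big as well.
\end{proof}

\begin{lemma}\label{line}
Let $\phi$ be an endomorphism of $\pp^2$ of degree $d>1$. An irreducible curve $C$ with $\phi^{-1}(C)=C$ is a line.
\end{lemma}

\begin{proof}
We have $\phi^*C=dC$, so $(d-1)C\leq R_\phi$ and $\deg C\leq3$.

If $C$ is a cubic, then $R_\phi=(d-1)C$, and $\phi$ is an unramified covering of degree $d^2$ of $U=\pp^2\setminus C$ by itself. The Euler characteristic $\chi(U)$ must vanish, whereas $\chi(U)=3-\chi(C)\geq1$.

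If $C=(F=0)$ is a conic, scale $f$ so that $F\circ f=F^d$. Then $\Phi=[f_0:f_1:f_2:w^d]$ is a finite endomorphism of the smooth quadric $w^2=F$. Identify the quadric with $\pp^1\times\pp^1$ so that $\Delta=(w=0)$ is the diagonal; then $\Phi^*\Delta=d\Delta$. Every morphism $\pp^1\times\pp^1\to\pp^1$ factors through a projection, since its fibers have self-intersection zero. Hence $\Phi^*\Delta$ has an equation $g(z_1)=h(z_2)$ with $g$ and $h$ nonconstant. Its restriction to a general line $z_1=\text{const}$ is reduced, which contradicts $d>1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{refined}]
Part (i) follows from Lemmata \ref{pullback} and \ref{four}, so Lemma \ref{chain} applies. If $\phi^{-m}(C)=C$, then Lemma \ref{line} for $\phi^m$ gives (a).

Otherwise we can choose $i_0\geq1$ such that $\phi^*C_i=C_{i+1}$ for $i\geq i_0$ and $\deg C_{i_0}\geq12$. In particular $\deg C_{i+1}=d\deg C_i$ for $i\geq i_0$. By Lemma \ref{pullback} and Conjecture \ref{LV}, no $\pp^2\setminus C_i$ is of log general type. Lemma \ref{rational} shows that $C_i$ is rational for $i\geq i_0$, and the earlier $C_i$ are rational as images of $C_{i_0}$.

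Theorem \ref{key} gives a singular point $y$ of $C_{i_0}$ with $\phi^{-m}(y)=\{y\}$. As $\phi$ is surjective, each $\phi^{-j}(y)$ is then a single point $P_{i_0+j}$, which depends only on $j$ modulo $m$. This point is singular on $C_{i_0+j}=(\phi^j)^*C_{i_0}$, because pulling back does not lower orders of vanishing. This proves (b).
\end{proof}

Theorem \ref{main} follows from Theorem \ref{refined}. The following direct proof avoids Lemmata \ref{four}--\ref{line}.

\begin{proof}[Proof of Theorem \ref{main}]
It suffices to find a point or a curve $Z$ with $\phi^{-m}(Z)=Z$ for some $m\geq1$, for then $\bigcup_{j=0}^{m-1}\phi^{-j}(Z)$ is completely invariant. If some reduced curve $\Gamma=\phi^{-n}(D)$ has degree at least $12$, then Lemma \ref{pullback}, Conjecture \ref{LV} and Theorem \ref{key} give such a point. If not, then $r<12$ and the degrees of the $C_i$ are bounded. The second alternative of Lemma \ref{chain} is then impossible, and the first gives such a curve.
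\end{proof}

\section{Integral points in orbits on $\pp^N$}

In higher dimensions we apply Lemma \ref{derivative} repeatedly, and subvarieties take the place of points. The substitute for Lemma \ref{noether} is the following standard fact \cite[Proposition 9.5.13]{Laz}. If an effective divisor $\Delta$ on $\pp^N$ has largest multiplicity $\mu>0$, then $(\pp^N,\Delta/\mu)$ is log canonical, so that $K_X+B\geq\pi^*(K_{\pp^N}+\Delta/\mu)$. Consequently $\mu\geq\deg\Delta/(N+1)$ unless $\pp^N\setminus\Delta$ is of log general type.

\begin{proof}[Proof of Theorem \ref{higher}]
Let $F$ define $D$. By Lemma \ref{pullback}, Conjecture \ref{LV} and the fact above, there are points $x_n$ with $\ord_{x_n}(F\circ f^n)\geq d^n/(N+1)$. There are only countably many forms over $\qbar$. A diagonal argument thus gives a subsequence of the integers $n$ along which
\[
v_j(G)=\lim_n\frac{\ord_{x_n}(G\circ f^{n-j})}{d^{n-j}}\in[0,\deg G]
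\]
exists for all $j\geq0$ and all nonzero forms $G$. Put $v_j(0)=\infty$. The definition and Lemma \ref{derivative} give
\begin{equation}\label{rules}
v_{j+1}(G\circ f)=d\,v_j(G),\qquad v_j(\partial_iG)\geq v_j(G)-(N+1).
\end{equation}

We have $v_j(GG')=v_j(G)+v_j(G')$, and $v_j(G+G')\geq\min\{v_j(G),v_j(G')\}$ for forms of equal degree. So the forms with $v_j>0$ span a homogeneous prime ideal $\fp_j$. It omits some coordinate, since the components of $f^{n-j}$ have no common zero. Hence $\fp_j$ is the ideal of a nonempty irreducible subvariety $Z_j$. By \eqref{rules}, $\phi(Z_{j+1})=Z_j$. As $F\in\fp_0$, all the $Z_j$ have the same codimension $p\geq1$.

Choose $c>0$ with $v_0(G)\geq c$ for all $G$ in a finite set of forms generating $\fp_0$. By \eqref{rules}, every partial derivative of $G\circ f^j$ of order less than $cd^j/(N+1)$ lies in $\fp_j$. So $G\circ f^j$ vanishes along $Z_j$ to order at least $t=\lceil cd^j/(N+1)\rceil$. The local ring $(\O,\mm)$ of $\pp^N$ along $Z_j$ is regular of dimension $p$. The coefficient $a_j$ of $Z_j$ in the cycle $(\phi^j)^*Z_0$ therefore satisfies
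\[
a_j\geq\operatorname{length}(\O/\mm^t)\geq t^p/p!\geq c'd^{pj},
\]
with $c'>0$ independent of $j$.

Write $\delta_j=\deg Z_j$. The cycle $\phi^*Z_j$ has degree $d^p\delta_j$, and it contains $Z_{j+1}$ with the integer coefficient $b_j=a_{j+1}/a_j$. Thus $\rho_j=b_j\delta_{j+1}/(d^p\delta_j)$ is at most $1$, with equality exactly when $\phi^{-1}(Z_j)=Z_{j+1}$. Moreover,
\[
1\ \geq\ \rho_0\cdots\rho_{j-1}=\frac{a_j\delta_j}{d^{pj}\delta_0}\ \geq\ \frac{c'\delta_j}{\delta_0}\ \geq\ \frac{c'}{\delta_0}.
\]
It follows that $\delta_j\leq\delta:=\delta_0/c'$, so each $\rho_j$ is either $1$ or at most $1-1/(d^p\delta)$. Since the products are bounded away from zero, there is a $j_0$ with $\rho_j=1$ for all $j\geq j_0$.

Fix $l$ with $d^{pl}>\delta$. For $j\geq j_0$, the cycle $(\phi^l)^*Z_j$ is $Z_{j+l}$ with coefficient $d^{pl}\delta_j/\delta_{j+l}>1$. Hence $Z_{j+l}$ lies in the hypersurface $R_{\phi^l}$. Let $W_i$ be the Zariski closure of $\bigcup_{j\geq i}Z_j$. These closed sets decrease, so they stabilize at a nonempty $W\subset R_{\phi^l}$. The flat map $\phi$ is open, so $\phi^{-1}$ commutes with closure, and $\phi^{-1}(W_i)=W_{i+1}$ for $i\geq j_0$. Therefore $\phi^{-1}(W)=W$, and $\phi(W)=W$ by surjectivity.
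\end{proof}

\section{Further Questions}

Levin and Yasufuku ask whether case (b) of Theorem \ref{refined} ever occurs. Our argument does not decide this. It would also be interesting to know whether Conjecture \ref{LV} can be removed from Theorem \ref{main}. The proof applies it only to complements of iterated preimages of $D$, and \cite{HX} makes unconditional progress in this direction.

\begin{thebibliography}{99}

\bibitem{AC} E. Amerik and F. Campana, \emph{Exceptional points of an endomorphism of the projective plane}, Math. Z. \textbf{249} (2005), 741--754.

\bibitem{CLN} D. Cerveau and A. Lins Neto, \emph{Hypersurfaces exceptionnelles des endomorphismes de $\mathbb{CP}(n)$}, Bol. Soc. Brasil. Mat. \textbf{31} (2000), 155--161.

\bibitem{DS} T.-C. Dinh and N. Sibony, \emph{Equidistribution towards the Green current for holomorphic maps}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{41} (2008), 307--336.

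\bibitem{EKL} L. Ein, O. K\"uchle, and R. Lazarsfeld, \emph{Local positivity of ample line bundles}, J. Differential Geom. \textbf{42} (1995), 193--219.

\bibitem{Eve} J.-H. Evertse, \emph{On sums of $S$-units and linear recurrences}, Compositio Math. \textbf{53} (1984), 225--244.

\bibitem{Fav} C. Favre, \emph{Note on pull-back and Lelong number of currents}, Bull. Soc. Math. France \textbf{127} (1999), 445--458.

\bibitem{FJ} C. Favre and M. Jonsson, \emph{Brolin's theorem for curves in two complex dimensions}, Ann. Inst. Fourier \textbf{53} (2003), 1461--1501.

\bibitem{FS} J. E. Forn\ae ss and N. Sibony, \emph{Complex dynamics in higher dimension. I}, Ast\'erisque \textbf{222} (1994), 201--231.

\bibitem{HX} K. Huang and J. Xie, \emph{Integral points on the orbits for endomorphisms of projective spaces}, arXiv:2612.23912.

\bibitem{Laz} R. Lazarsfeld, \emph{Positivity in algebraic geometry. II}, Springer, 2004.

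\bibitem{LY} A. Levin and Y. Yasufuku, \emph{Integral points and orbits of endomorphisms on the projective plane}, Trans. Amer. Math. Soc. \textbf{371} (2019), 971--1002. Statement numbers refer to arXiv:1604.00920.

\bibitem{Mat} Y. Matsuzawa, \emph{Growth of local height functions along orbits of self-morphisms on projective varieties}, Int. Math. Res. Not. (2023), no.~4, 3533--3575.

\bibitem{Par} M. R. Parra, \emph{The Jacobian cocycle and equidistribution towards the Green current}, arXiv:1103.4633.

\bibitem{PS} A. J. van der Poorten and H. P. Schlickewei, \emph{Additive relations in fields}, J. Austral. Math. Soc. Ser. A \textbf{51} (1991), 154--170.

\bibitem{Sil} J. H. Silverman, \emph{Integer points, Diophantine approximation, and iteration of rational maps}, Duke Math. J. \textbf{71} (1993), 793--829.

\bibitem{Voj} P. Vojta, \emph{Diophantine approximations and value distribution theory}, Lecture Notes in Math., vol. 1239, Springer, 1987.

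\bibitem{Wak} I. Wakabayashi, \emph{On the logarithmic Kodaira dimension of the complement of a curve in $\pp^2$}, Proc. Japan Acad. Ser. A \textbf{54} (1978), 157--162.

\end{thebibliography}

\end{document}
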